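\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The additive ACCP in several generators]{On the additive ACCP in semidomains \\ with several generators}
\author{Claude}
\date{Autonomous unpublished manuscript}


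\begin{abstract}
	Correa-Morris and Gotti proved that the ascending chain condition on principal ideals (ACCP), the bounded factorization property, and the finite factorization property are equivalent for the additive monoid of $\nn_0[\alpha]$, where $\alpha$ is a positive algebraic number. We prove the same equivalence for $\nn_0[\alpha_1, \dots, \alpha_n]$ with any number of algebraic generators, and we characterize the three properties in terms of the positive conjugates of the generators. The ACCP and the bounded factorization property turn out to be equivalent in every semiring of algebraic numbers, finitely generated or not. We also prove the full equivalence for positive, possibly transcendental, generators subject to a single algebraic relation. For complex generators, we determine all pairs (number of generators, transcendence degree) for which the equivalence always holds. Finally, we construct a finitely generated semidomain whose additive monoid satisfies the ACCP but does not have bounded factorizations.
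\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

When unique factorization fails in a ring or a monoid, one can still ask for various degrees of finiteness. Anderson, Anderson, and Zafrullah~\cite{AAZ90} introduced the bounded and the finite factorization properties for integral domains, and Halter-Koch~\cite{fHK92} carried them over to cancellative commutative monoids. Every finite factorization monoid (FFM) is a bounded factorization monoid (BFM), and every BFM satisfies the ascending chain condition on principal ideals (ACCP):
\begin{equation} \label{eq:chain}
	\textbf{FFM} \ \Longrightarrow \ \textbf{BFM} \ \Longrightarrow \ \textbf{ACCP}.
\end{equation}
Neither implication is reversible in general. This paper is about reversing them for the additive monoids of the semirings
\[
	\nn_0[\alpha_1, \dots, \alpha_n] = \{ f(\alpha_1, \dots, \alpha_n) : f \in \nn_0[X_1, \dots, X_n] \}, \qquad \alpha_1, \dots, \alpha_n \in \cc.
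\]

The case of one rational generator was studied by Chapman, Gotti, and Gotti~\cite{CGG20}. Correa-Morris and Gotti~\cite[Theorem~4.11]{CG22} then proved that the three properties in~\eqref{eq:chain} are equivalent for $\nn_0[\alpha]$ whenever $\alpha$ is a positive algebraic number, and Zhu~\cite[Theorem~4.3]{sZ22} deduced the same for $\nn_0[\alpha, \alpha^{-1}]$. Further work on one generator can be found in~\cite{ABLST23,CGLY26}. The work closest to ours is the recent paper~\cite{CGY26} by Chen, Gotti, and Yao. Using the unit equation theorem, they reversed the first implication in~\eqref{eq:chain} for any finite set of positive real generators. They reversed the second one for positive \emph{rational} generators, and they showed that adjoining algebraically independent generators has no effect on any of the three properties.
\smallskip

Our main concern is the second implication. The argument in~\cite{CG22} rests on Descartes' Rule of Signs and on a theorem of Curtiss, both of which are statements about one variable. We replace them by a form of the inequality of arithmetic and geometric means that holds in the semifield of fractions. Our results can be summarized as follows, where all factorization properties refer to additive monoids.

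\begin{maintheorem*}
	Let $S = \nn_0[\alpha_1, \dots, \alpha_n] \subseteq \cc$, and let $t$ be the transcendence degree of $\qq(\alpha_1, \dots, \alpha_n)$ over~$\qq$. The three properties in~\eqref{eq:chain} are equivalent for $S$ in each of the following cases:
	\begin{enumerate}
		\item $t = 0$, that is, all the generators are algebraic;
		\item $t \ge n-1$ and $S$ has no nonzero additive units (for instance, all the generators are positive);
		\item $n \le 2$.
	\end{enumerate}
	On the other hand, whenever $n \ge 3$ and $0 < t < n$, there are complex generators for which $S$ is a BFM but not an FFM. There are also real generators, with $t=2$, for which $S$ satisfies the ACCP but is not a BFM.
\end{maintheorem*}

In the algebraic case we prove more. The ACCP implies the bounded factorization property in \emph{every} semiring of algebraic numbers, with an explicit bound on lengths (Theorem~\ref{thm:algebraic}). For finitely many nonzero generators, unless $S$ is a ring, the three properties hold precisely when one weighted geometric mean of the positive embeddings is at least $1$ at every generator (Theorem~\ref{thm:algebraic f.g.}). This criterion also completes the picture for one generator, where~\cite{CG22} gives a necessary condition for the ACCP that is not sufficient. Case~(2) follows from Theorem~\ref{thm:one relation}, which allows inverses of the generators as well. Case~(3) and the counterexamples are Theorems~\ref{thm:range} and~\ref{thm:ACCP not BF}.

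Our counterexamples have nonzero additive units. We do not settle whether the ACCP implies the bounded factorization property for \emph{all} finite sets of positive generators; see Question~\ref{quest:positive}.

\section{Notation and Background}
\label{sec:background}

We write $\nn$ for the set of positive integers and put $\nn_0 = \nn \cup \{0\}$. For $Y \subseteq \cc$, we put $Y^\bullet = Y \setminus \{0\}$.

\subsection{Monoids and Semidomains}

Monoids are commutative and cancellative. Let $M$ be an additive monoid with group of units $U$. It is \emph{reduced} if $U = \{0\}$. An \emph{atom} is a nonunit that is not a sum of two nonunits. A \emph{factorization} of $b \in M$ is an unordered expression of $b + U$ as a sum of atoms of $M/U$, and its \emph{length} is the number of summands. The monoid $M$ is \emph{atomic} if every element has a factorization. An atomic monoid is an \emph{FFM} if every element has finitely many factorizations, and it is a \emph{BFM} if the factorizations of each element have bounded length. Equivalently, $M$ is a BFM if no element is a sum of arbitrarily many nonunits. Lastly, $M$ satisfies the \emph{ACCP} if there is no sequence $(b_k)_{k \ge 0}$ in $M$ such that every $b_k - b_{k+1}$ is a nonunit of~$M$. The implications~\eqref{eq:chain}, and the fact that $M$ is an FFM when $M/U$ is finitely generated, can be found in~\cite[Corollary~1.3.3 and Proposition~2.7.8]{GH06}.

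By a \emph{semidomain} we mean a subset $S$ of $\cc$ that contains $0$ and $1$ and is closed under addition and multiplication. The terms above, when applied to $S$, always refer to $(S,+)$. In particular, ``unit'' means additive unit, and a ring is trivially an FFM. Every summand of a unit is a unit, and so is the product of a unit with any element of~$S$.

Suppose that $S = \nn_0[\alpha_1, \dots, \alpha_n]$ with all $\alpha_i \neq 0$. We let $\Gamma$ and $G$ denote, respectively, the multiplicative monoid and the multiplicative group generated by $\alpha_1, \dots, \alpha_n$. An \emph{expansion} of $b \in S$ is an unordered expression of $b$ as a sum of elements of $\Gamma$, and its \emph{length} is the number of summands.

\subsection{Results Used}

The first is a special case of the theorem of Evertse, Schlickewei, and Schmidt.

\begin{theorem} \cite[Theorem~1.1]{ESS02} \label{thm:ESS}
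	Let $G$ be a finitely generated subgroup of $\cc^\times$, let $b \in \cc^\times$, and let $m \in \nn$. The equation $\gamma_1 + \dots + \gamma_m = b$ has only finitely many solutions in $G^m$ in which no nonempty subsum vanishes.
\end{theorem}

The next lemma is the argument of~\cite[Theorem~5.1]{CGY26}, which is stated there for positive generators.

\begin{lemma} \label{lem:fixed length}
	Let $S = \nn_0[\alpha_1, \dots, \alpha_n]$ be reduced, with all $\alpha_i \neq 0$. Each element of $S$ has only finitely many expansions of any given length. In particular, if $S$ is a BFM, then it is an FFM.
\end{lemma}

\begin{proof}
	As $S$ is reduced, no nonempty sum of elements of $\Gamma$ vanishes, and so Theorem~\ref{thm:ESS} gives the first statement. The second follows because every atom belongs to $\Gamma$.
\end{proof}

We also need Krivine's representation theorem~\cite{jK64}, also known as the Kadison--Dubois theorem.

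\begin{theorem} \cite[Theorem~5.4.4]{mM08} \label{thm:Krivine}
	Let $R$ be a commutative ring containing $\qq$. Let $P \subseteq R$ contain $\qq_{\ge 0}$ and be closed under addition and multiplication, and assume that for each $x \in R$ there is an $N \in \nn$ with $N + x \in P$. If $a \in R$ satisfies $\varphi(a) > 0$ for every ring homomorphism $\varphi \colon R \to \rr$ with $\varphi(P) \subseteq \rr_{\ge 0}$, then $a \in P$.
\end{theorem}

Finally, we use three standard facts about finite-dimensional vector spaces over $\qq$ or $\rr$; see~\cite[Chapter~7]{aS86}. A convex cone is finitely generated if and only if it is defined by finitely many homogeneous linear inequalities. A vector belongs to a finitely generated cone if every linear form that is nonnegative on the cone is nonnegative at the vector (Farkas' Lemma). Given finitely many linear forms, either they are all positive at some vector, or a nontrivial combination of them with nonnegative coefficients is zero (Gordan's Theorem).

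\section{Algebraic Considerations}
\label{sec:order}

Throughout this section $S$ is a reduced semidomain, not necessarily finitely generated. Let $K$ be the subfield of $\cc$ generated by $S$, and set
\[
	F := \{ a/b : a \in S \text{ and } b \in S^\bullet \}.
\]
The set $F$ contains $\qq_{\ge 0}$ and is closed under sums, products, and division by its nonzero elements. Since $S$ is reduced, $F^\bullet$ is closed under sums. For $x,y \in K$, we write $x \preceq y$ if $y - x \in F$. This is a partial order, compatible with addition and with multiplication by elements of $F$. Orders of this kind are familiar in real algebra; see, for instance,~\cite{tF23,mM08}. So is the set of \emph{bounded elements}
\[
	\oo := \{ x \in K : -C \preceq x \preceq C \text{ for some } C \in \nn \}.
\]
It is a subring of $K$ containing $\qq$, by the identities
\[
	2(CC' \pm xx') = (C+x)(C' \pm x') + (C-x)(C' \mp x').
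\]

\begin{lemma} \label{lem:integral}
	If $x \in F$ is integral over $\oo$, then $x \in \oo$.
\end{lemma}

\begin{proof}
	Write $x^d = \sum_{i<d} c_i x^i$ with $c_i \in \oo$, and take $C \in \nn$ with $c_i \preceq C$ for all $i$. Set $g = \sum_{i<d} x^i \in F^\bullet$. Then $x^d \preceq Cg$, and so $(C + 1 - x)g = 1 + (Cg - x^d) \in F$. Hence $0 \preceq x \preceq C+1$.
\end{proof}

\begin{lemma} \label{lem:contraction}
	If $1 - u \in F^\bullet$ for some $u \in S^\bullet$, then $S$ does not satisfy the ACCP.
\end{lemma}

\begin{proof}
	Write $1-u = a/b$ with $a,b \in S^\bullet$. Then $bu^k - bu^{k+1} = au^k \in S^\bullet$ for every $k \in \nn_0$.
\end{proof}

The following proposition turns one sufficiently long decomposition of a bounded element into an infinite chain of principal ideals.

\begin{prop} \label{prop:key}
	Suppose that $S$ satisfies the ACCP, and let $c \in \oo$. There is a bound on the integers~$m$ for which $c = u_1 + \dots + u_m$ with elements $u_i \in F^\bullet$, each of which has a positive power in $S$.
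\end{prop}

\begin{proof}
	Take $C \in \nn$ with $c \preceq C$. Given such a decomposition, set $u = u_1 \cdots u_m$. Expanding $(u_1 + \dots + u_m)^m$, we find that
	\[
		m! \, u \preceq c^m \preceq C^m.
	\]
	Suppose that $m! \ge 2C^m$, so that $u \preceq \frac12$. Choose $N \in \nn$ with $u^N \in S^\bullet$. Then $u^N \preceq \frac12$, and so $1 - u^N \in F^\bullet$, contradicting Lemma~\ref{lem:contraction}. Therefore $m! < 2C^m$, which bounds $m$.
\end{proof}

\section{The ACCP and the Finite Factorization Property}
\label{sec:equivalence}

\subsection{Algebraic Generators}

Let $S$ be a semidomain consisting of algebraic numbers. If $S$ has a nonzero unit $u$, then every element of $u\zz[u]$ is a unit. This set contains a positive integer, so $1$ is a unit and $S$ is a ring (cf.~\cite[Proposition~3.1]{CGY26}). Thus $S$ is either a ring or reduced. In the latter case we keep the notation of Section~\ref{sec:order}, and we call a field embedding $\varphi \colon K \to \rr$ a \emph{positive embedding} of~$S$ if $\varphi(S) \subseteq \rr_{\ge 0}$.

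\begin{theorem} \label{thm:algebraic}
	Let $S$ be any semidomain of algebraic numbers that is not a ring. Then $S$ has a positive embedding, and the following statements are equivalent.
	\begin{enumerate}
		\item[(a)] $S$ is a BFM.
		\item[(b)] $S$ satisfies the ACCP.
		\item[(c)] For each $u \in S^\bullet$ there is a positive embedding $\varphi$ with $\varphi(u) \ge 1$.
	\end{enumerate}
	If they hold, then every factorization of $b \in S$ has length at most $\max_\varphi \varphi(b)$, where $\varphi$ runs over the positive embeddings.
\end{theorem}

\begin{proof}
	Every element of $F$ is integral over $\qq$, so $F \subseteq \oo$ by Lemma~\ref{lem:integral}. The ring $F - F$ contains $\qq$ and consists of algebraic numbers, so it is a field. Hence $K = F - F = \oo$, and Theorem~\ref{thm:Krivine} applies with $R = K$ and $P = F$. The homomorphisms in that theorem are precisely the positive embeddings. Since $-1 \notin F$, there is at least one.
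	\smallskip

	(a) $\Rightarrow$ (b): This is part of~\eqref{eq:chain}.
	\smallskip

	(b) $\Rightarrow$ (c): Suppose that $u \in S^\bullet$ satisfies $\varphi(u) < 1$ for every positive embedding $\varphi$. Then $u \neq 1$, and $1 - u \in F$ by Theorem~\ref{thm:Krivine}. By Lemma~\ref{lem:contraction}, the ACCP fails.
	\smallskip

	(c) $\Rightarrow$ (a): Let $b = u_1 + \dots + u_m$ with $u_i \in S^\bullet$, and choose a positive embedding $\varphi$ such that $\varphi(u_1 \cdots u_m) \ge 1$. The inequality of arithmetic and geometric means gives
	\[
		\varphi(b) \ge m \, \varphi(u_1 \cdots u_m)^{1/m} \ge m.
	\]
	As $b$ has finitely many conjugates, this proves~(a) and the last statement.
\end{proof}

The bound on lengths is attained at every $b \in \nn$. The finite factorization property cannot be added to Theorem~\ref{thm:algebraic}, as the familiar BFM $\{0\} \cup \qq_{\ge 1}$ is not an FFM. It can be added when $S$ is finitely generated, and then condition~(c) becomes a finite system of linear inequalities.

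\begin{theorem} \label{thm:algebraic f.g.}
	Let $\alpha_1, \dots, \alpha_n$ be nonzero algebraic numbers such that $S = \nn_0[\alpha_1, \dots, \alpha_n]$ is not a ring, and let $\varphi_1, \dots, \varphi_s$ be the positive embeddings of $S$. The following statements are equivalent.
	\begin{enumerate}
		\item[(a)] $S$ is an FFM.
		\item[(b)] $S$ is a BFM.
		\item[(c)] $S$ satisfies the ACCP.
		\item[(d)] There are $\lambda_1, \dots, \lambda_s \in \rr_{\ge 0}$ with sum $1$ such that $\prod_{j=1}^s \varphi_j(\alpha_i)^{\lambda_j} \ge 1$ for every $i$.
	\end{enumerate}
\end{theorem}

\begin{proof}
	Statements (a), (b), and (c) are equivalent by Theorem~\ref{thm:algebraic} and Lemma~\ref{lem:fixed length}.
	\smallskip

	(c) $\Rightarrow$ (d): Consider on $\rr^n$ the linear forms $w \mapsto w_i$ for $1 \le i \le n$ and $w \mapsto -\sum_i w_i \log \varphi_j(\alpha_i)$ for $1 \le j \le s$. If they were all positive at some $w$, we could take $w \in \nn^n$. Then $u = \prod_i \alpha_i^{w_i}$ would satisfy $\varphi_j(u) < 1$ for all $j$, contradicting Theorem~\ref{thm:algebraic}. By Gordan's Theorem, there are $\mu_i, \lambda_j \ge 0$, not all zero, such that $\sum_j \lambda_j \log \varphi_j(\alpha_i) = \mu_i$ for every~$i$. The $\lambda_j$ cannot all vanish, and rescaling them gives~(d).
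	\smallskip

	(d) $\Rightarrow$ (c): Every $\gamma \in \Gamma$ satisfies $\prod_j \varphi_j(\gamma)^{\lambda_j} \ge 1$, so $\varphi_j(\gamma) \ge 1$ for some $j$. Since each element of $S^\bullet$ is a nonempty sum of elements of $\Gamma$, condition~(c) of Theorem~\ref{thm:algebraic} holds.
\end{proof}

For positive rational generators we have $s=1$, and (d) is the criterion of~\cite{CGY26} that every generator be at least~$1$. For the monoids of~\cite{CG22} and~\cite{sZ22}, condition~(d) reads as follows.

\begin{cor} \label{cor:one generator}
	Let $\alpha$ be a positive algebraic number.
	\begin{enumerate}
		\item $\nn_0[\alpha]$ satisfies the ACCP if and only if $\alpha$ has a conjugate in $[1,\infty)$.
		\item $\nn_0[\alpha, \alpha^{-1}]$ satisfies the ACCP if and only if $\alpha$ has a conjugate in $[1,\infty)$ and a conjugate in $(0,1]$.
	\end{enumerate}
\end{cor}

With several generators it is not enough to test one generator, or one embedding, at a time.

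\begin{example}
	Let $\alpha = 2 + \sqrt{3}$ and $\beta_k = (4 - \sqrt{3})/k$ for $k \in \{3,4\}$. Each of these numbers has a conjugate greater than $1$, so each of them alone generates an FFM. Both embeddings of $\qq(\sqrt 3)$ are positive embeddings of $\nn_0[\alpha, \beta_k]$, and each sends one of the two generators into $(0,1)$. The norms of $\alpha$ and $\beta_3$ are $1$ and $13/9$, so (d) holds with $\lambda_1 = \lambda_2 = \frac12$, and $\nn_0[\alpha, \beta_3]$ is an FFM. In contrast, both conjugates of $\alpha \beta_4^3$ lie in $(0, 0.8)$, so $\nn_0[\alpha, \beta_4]$ does not satisfy the ACCP.
\end{example}

\subsection{Generators Subject to One Relation}

An algebraic number is one generator subject to one relation. We now keep a single relation but allow any number of generators. The elements of $S$ need no longer be bounded, so Proposition~\ref{prop:key} does not apply directly. We will show that the relevant element either becomes bounded after multiplication by a monomial, or has all its expansions in finitely many cosets of a subgroup that carries no relation. The use of initial forms to study multiples with nonnegative coefficients goes back to Handelman~\cite{dH85}; see also Einsiedler and Tuncel~\cite{ET01}. The choice of $b$ below adapts a step in the proof of~\cite[Theorem~4.11]{CG22}.

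\begin{theorem} \label{thm:one relation}
	Let $S = \nn_0[\alpha_1, \dots, \alpha_n]$ be reduced, with all $\alpha_i \neq 0$, and let $t$ be the transcendence degree of $\qq(\alpha_1, \dots, \alpha_n)$. If the multiplicative group $G$ generated by $\alpha_1, \dots, \alpha_n$ has rank at most $t+1$, then the following statements are equivalent.
	\begin{enumerate}
		\item[(a)] $S$ is an FFM.
		\item[(b)] $S$ is a BFM.
		\item[(c)] $S$ satisfies the ACCP.
	\end{enumerate}
\end{theorem}

\begin{proof}
	Only (c) $\Rightarrow$ (a) needs proof. It suffices to show that every element has finitely many expansions, since then $S$ is a BFM and Lemma~\ref{lem:fixed length} applies. Suppose otherwise. By the ACCP, among the elements with infinitely many expansions there is one, $b$, for which $b + S$ is maximal. Then $b \neq 0$ and
	\begin{equation} \label{eq:minimal}
		\text{if $b = b_1 + b_2$ with $b_1 \in S$ and $b_2 \in S^\bullet$, then $b_1$ has finitely many expansions.}
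	\end{equation}
	In particular, each $\gamma \in \Gamma$ occurs in only finitely many expansions of $b$.
	\smallskip

	The group $G$ is torsion-free, because $G \subseteq F^\bullet$ and the powers of a nontrivial root of unity add up to zero. Its group algebra $\qq G$, whose basis we denote by $\{[\gamma] : \gamma \in G\}$, is therefore a Laurent polynomial ring. Call an element of $\qq G$ \emph{positive} if it is nonzero and its coefficients are nonnegative. We regard the expansions of $b$ as positive elements of $\qq G$. Let $\ev \colon \qq G \to K$ be the homomorphism $[\gamma] \mapsto \gamma$. Its kernel is nonzero, as $b$ has more than one expansion, and it is a prime ideal whose height is the rank of $G$ minus $t$. Hence the kernel has height one and is generated by a single element~$f$. We may assume that $1 \in \supp f$. Let $H$ be the subgroup of $G$ generated by $\supp f$.

	The part of a multiple of $f$ that is supported on a given coset of $H$ is again a multiple of $f$. So the parts of any two expansions of $b$ on a given coset have the same value. Since positive elements have nonzero values, all the expansions of $b$ meet the same finitely many cosets. On one of these cosets infinitely many different parts occur, and~\eqref{eq:minimal} shows that this coset, say $\gamma_0 H$, is the only one. Set
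	\[
		c := \gamma_0^{-1} b, \qquad \mathcal{Z} := \{ [\gamma_0^{-1}] z : z \text{ is an expansion of } b \} \subseteq \qq H, \qquad D := \bigcup_{z \in \mathcal{Z}} \supp z.
	\]
	Every element of $\mathcal{Z}$ has value $c$, and any two of them differ by an element of $f \, \qq H$.
	\smallskip

	For a homomorphism $\nu$ from $H$ to a totally ordered abelian group and a nonzero $g \in \qq H$, let $\ini_\nu(g)$ be the sum of the terms of $g$ on which $\nu$ is least. As $\qq H$ is a domain, $\ini_\nu(gg') = \ini_\nu(g) \ini_\nu(g')$. Let $\mathcal{V}$ be the set of valuations of $K$, of any rank, that are nonnegative on $\oo$. Each $v \in \mathcal{V}$ is trivial on~$\qq$. Moreover, if $x,y \in F^\bullet$ and $x \preceq y$, then $x/y \in \oo$, and so $v(x) \ge v(y)$.
	\smallskip

	\noindent \emph{Claim 1.} If $v \in \mathcal{V}$, then $\ini_v(f)$ does not divide any positive element of $\qq H$.
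	\smallskip

	\noindent \emph{Proof of Claim 1.} Suppose that $P = \ini_v(f) g$ is positive. After replacing $g$ and $P$ by $\ini_v(g)$ and $\ini_v(P)$, we may assume that $v$ takes a constant value $\delta$ on $\supp P$ and that $v > \delta$ on $\supp (P - fg)$. Since $\ev(fg) = 0$, it follows that $v(\ev P) > \delta$. However, any term $a[\gamma]$ of $P$ satisfies $a \gamma \preceq \ev P$, and so $\delta = v(a\gamma) \ge v(\ev P)$. This contradiction proves the claim.
	\smallskip

	For $v \in \mathcal{V}$, consider the finitely generated cone
	\[
		\sigma_v := \{ \nu \in \Hom(H, \qq) : \nu(\gamma' \gamma^{-1}) \ge 0 \text{ for all } \gamma \in \supp \ini_v(f) \text{ and } \gamma' \in \supp f \}.
	\]
	Since $\supp f$ is finite, only finitely many different cones occur.
	\smallskip

	\noindent \emph{Claim 2.} Every $\nu \in \sigma_v$ is bounded below on $D$.
	\smallskip

	\noindent \emph{Proof of Claim 2.} Suppose not, and fix $z_0 \in \mathcal{Z}$. There is a $z \in \mathcal{Z}$ with $\min \nu(\supp z) < \min \nu(\supp z_0)$. Then $\ini_\nu(z - z_0) = \ini_\nu(z)$ is a positive multiple of $\ini_\nu(f)$. By the definition of $\sigma_v$, every term of $\ini_v(f)$ is a term of $\ini_\nu(f)$, and so $\ini_v(\ini_\nu(f)) = \ini_v(f)$. Hence $\ini_v(\ini_\nu(z))$ is a positive multiple of $\ini_v(f)$, contradicting Claim~1.
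	\smallskip

	The cone spanned by $\alpha_1, \dots, \alpha_n$ in $G \otimes \qq$ is finitely generated. So there are $\ell_1, \dots, \ell_k \in \Hom(G,\qq)$ such that $\gamma \in G$ has a positive power in $\Gamma$ if and only if $\ell_i(\gamma) \ge 0$ for all $i$. Note that $\ell_i \ge -\ell_i(\gamma_0)$ on~$D$. Let $\mathcal{L} \subseteq \Hom(H,\qq) \setminus \{0\}$ be a finite set consisting of the nonzero restrictions of the $\ell_i$ to $H$ together with generators of all the cones $\sigma_v$. Every member of $\mathcal{L}$ is bounded below on $D$. By Gordan's Theorem, one of the following two cases occurs.
	\smallskip

	\noindent \emph{Case 1:} There is a $w \in H$ with $\nu(w) > 0$ for all $\nu \in \mathcal{L}$. After replacing $w$ by a large power, we have $\nu(w\eta) \ge 0$ for all $\nu \in \mathcal{L}$ and $\eta \in D$. Thus, for each $\eta \in D$, the element $w\eta$ has a positive power in $\Gamma$. In addition, given $v \in \mathcal{V}$, every member of $\sigma_v$ is nonnegative at $w \eta$. By Farkas' Lemma, some positive power of $w\eta$ is a product of elements $\gamma' \gamma^{-1}$ with $\gamma \in \supp \ini_v(f)$ and $\gamma' \in \supp f$. Hence $v(w\eta) \ge 0$.

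	It follows that $v(wc) \ge 0$ for all $v \in \mathcal{V}$. Therefore $wc$ is integral over $\oo$ by~\cite[Corollary~5.22]{AM69}, and $wc \in \oo$ by Lemma~\ref{lem:integral}. An expansion of $b$ of length $m$ expresses $wc$ as a sum of $m$ elements $w\eta$ with $\eta \in D$. By Proposition~\ref{prop:key}, the expansions of $b$ have bounded length. By Lemma~\ref{lem:fixed length}, there are only finitely many of them, a contradiction.
	\smallskip

	\noindent \emph{Case 2:} A nontrivial combination of members of $\mathcal{L}$ with nonnegative coefficients is zero. Any $\nu \in \mathcal{L}$ with a positive coefficient in this combination is bounded above, as well as below, on $D$. As $\nu(H)$ is cyclic, $D$ is contained in finitely many cosets $\eta_1 H_0, \dots, \eta_e H_0$ of $H_0 := \ker \nu$. Since $\supp f$ contains $1$ and generates $H$, the nonzero homomorphism $\nu$ is not constant on $\supp f$. Comparing lowest and highest terms, we see that it is not constant on the support of any nonzero element of $f \, \qq H$. Hence $\ev$ is injective on $\qq H_0$.

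	Identify $\qq H_0$ with its image, and let $K_0 \subseteq K$ be its quotient field. Choose a $K_0$-linear map $\lambda \colon K \to K_0$ with $\lambda(c) \neq 0$, and scale it so that $\lambda(c), \lambda(\eta_1), \dots, \lambda(\eta_e) \in \qq H_0$. Fix $h_0 \in \supp \lambda(c)$. Each $z \in \mathcal{Z}$ expresses $\lambda(c)$ as a sum of elements $\lambda(\eta_i h) = h \lambda(\eta_i)$, where $h \in H_0$ and $\eta_i h \in \supp z$. One of these has $h_0$ in its support. Thus the support of every $z \in \mathcal{Z}$ meets the finite set
	\[
		\{ \eta_i h_0 h_1^{-1} : 1 \le i \le e \text{ and } h_1 \in \supp \lambda(\eta_i) \}.
	\]
	Then some element of $\Gamma$ occurs in infinitely many expansions of $b$, contradicting~\eqref{eq:minimal}.
\end{proof}

Since the rank of $G$ is at most $n$, this proves case~(2) of the Main Theorem (zero generators can be discarded). Adjoining inverses does not change $G$, so we also obtain the following common extension of the theorems in~\cite{CG22} and~\cite{sZ22}, which are the case $n=1$.

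\begin{cor} \label{cor:hypersurface}
	Let $\alpha_1, \dots, \alpha_n \in \rr_{>0}$, and suppose that $n-1$ of these numbers are algebraically independent. Then the three properties in~\eqref{eq:chain} are equivalent for $\nn_0[\alpha_1, \dots, \alpha_n]$, and also for $\nn_0[\alpha_1^{\pm 1}, \dots, \alpha_n^{\pm 1}]$.
\end{cor}

\section{The Range of the Equivalence}
\label{sec:range}

We now allow additive units. Adjoining a transcendental number together with its negative creates units, as observed in~\cite[Example~3.2]{CGY26}. Through such units, the monoid $S/U$ can inherit the behavior of a ring with zero-divisors.

\subsection{Bounded but Not Finite Factorizations}

Set $r = (X-1)(X+2)$, and let $M$ be the image of $\nn_0[X]$ in $\zz[X]/(r)$. Evaluation at $1$ and $-2$ identifies $M$ with the submonoid of $\zz^2$ generated by the vectors $e_k = (1, (-2)^k)$ for $k \in \nn_0$. The first coordinate shows that $M$ is a reduced BFM whose atoms are the $e_k$. Since $(3,0) = 2e_k + e_{k+1}$ for every $k$, it is not an FFM. We realize $M$ in two ways.

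\begin{example} \label{ex:3,1}
	Let $\tau$ be transcendental, and let $S = \nn_0[\tau, r(\tau), -r(\tau)]$. Then $S = \nn_0[\tau] + r(\tau) \zz[\tau]$, and the quotient of $S$ by its subgroup $r(\tau) \zz[\tau]$ is $M$. Hence $S$ is a BFM but not an FFM. It has three generators and transcendence degree~$1$.
\end{example}

\begin{example} \label{ex:3,2}
	Set $a = X^2 + X + 3$ and
	\[
		f = a(Y^3 + Z^3) + r(YZ^2 - Y^2Z) \in \zz[X,Y,Z].
	\]
	The forms $C_1 = Y^3 + Z^3$ and $C_2 = YZ^2 - Y^2Z$ are coprime in $\qq[Y,Z]$, and hence so are $A = C_1 + C_2$ and $B = 3C_1 - 2C_2$. We have $f = AX^2 + AX + B$. Its discriminant $A(A - 4B)$ is not a square, being a product of two coprime forms of odd degree. Thus $f$ is irreducible over $\qq$, and it has content~$1$. So $\zz[X,Y,Z]/(f)$ is a domain of characteristic zero and transcendence degree~$2$. Embed it in $\cc$, let $x,y,z$ be the images of the variables, and put $S = \nn_0[x,y,z]$.

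	As $f$ is homogeneous in $Y$ and $Z$, we have $S = \bigoplus_{k \ge 0} S_k$, graded by the degree in $y$ and $z$. The identity
	\[
		(Y+Z) f = aY^4 + 5Y^3Z + (2X^2 + 2X + 1)YZ^3 + aZ^4
	\]
	shows that $y^4$, $y^3z$, $yz^3$, and $z^4$ are units. We examine the summands $S_k$.
	\begin{enumerate}
		\item For $k \le 2$, the monoid $S_k$ is free.

		\item Two polynomials in $\nn_0[X,Y,Z]$, homogeneous of degree $3$ in $Y$ and $Z$, have the same value exactly when they differ by $hf$ with $h \in \zz[X]$. Adding $hf$ changes the coefficients of $YZ^2$ and $Y^2Z$ by $hr$ and $-hr$, and both remain in $\nn_0[X]$ for only finitely many $h$. Hence $S_3$ is a BFM.

		\item Modulo the $\zz[X]$-span of $Y^4, Y^3Z, YZ^3, Z^4$, we have $Yf \equiv rY^2Z^2 \equiv -Zf$. So the quotient of $S_4$ by the $\zz[x]$-span of the four units above is isomorphic to $M$.

		\item For $k \ge 5$, every monomial in $S_k$ is a multiple of one of the four units, so $S_k$ is a group.
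	\end{enumerate}
	Therefore $S$ is a BFM but not an FFM. In particular, reducedness cannot be dropped from Theorem~\ref{thm:one relation}.
\end{example}

\begin{theorem} \label{thm:range}
	For integers $n \ge 1$ and $0 \le t \le n$, the following statements are equivalent.
	\begin{enumerate}
		\item[(a)] The three properties in~\eqref{eq:chain} are equivalent for $\nn_0[\alpha_1, \dots, \alpha_n]$ whenever $\alpha_1, \dots, \alpha_n \in \cc$ generate a field of transcendence degree $t$.
		\item[(b)] $t = 0$, $t = n$, or $n \le 2$.
	\end{enumerate}
\end{theorem}

\begin{proof}
	(a) $\Rightarrow$ (b): Suppose that $n \ge 3$ and $0 < t < n$. Adjoining to a semidomain a number that is transcendental over it replaces the additive monoid by a direct sum of copies of itself. This preserves being a BFM that is not an FFM (cf.~\cite[Theorem~3.6]{CGY26}). If $t = n-1$, adjoin $n-3$ such numbers in succession to Example~\ref{ex:3,2}. If $t \le n-2$, adjoin $t-1$ such numbers to Example~\ref{ex:3,1}, together with $n-t-2$ positive integers. In both cases (a) fails.
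	\smallskip

	(b) $\Rightarrow$ (a): We may replace any zero generator by $1$. If $t=0$, then either the semidomain is a ring or Theorem~\ref{thm:algebraic f.g.} applies. If $t=n$, the monoid is free. It remains to treat $S = \nn_0[\alpha, \beta]$ with $t=1$ and $\alpha\beta \neq 0$. If $S$ is reduced, then Theorem~\ref{thm:one relation} applies. Otherwise, $P(\alpha, \beta) = 0$ for some nonzero $P \in \nn_0[X,Y]$, which we may take to be divisible by neither $X$ nor $Y$. Then $P$ involves a monomial $X^i$ and a monomial $Y^j$ with $i,j \in \nn_0$. Hence $\alpha^k \beta^l$ is a unit whenever $k \ge i$ or $l \ge j$. So $S$ is finitely generated modulo its units, and it is an FFM.
\end{proof}

\subsection{The ACCP without Bounded Factorizations}

It remains to show that the second implication in~\eqref{eq:chain} is not reversible for finitely generated semidomains either. Let $x$ and $y$ be algebraically independent real numbers, and set
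\[
	d = x-y, \qquad p = d^4 - d^2(y-1), \qquad q = d^4 + d^2(y-1), \qquad s = d^3(y-1).
\]

\begin{theorem} \label{thm:ACCP not BF}
	The semidomain
	\[
		S = \nn_0\big[x, \ y, \ p, \ q, \ s, \ d^4(x-1), \ d^4(1-y), \ -d^5 \big]
	\]
	satisfies the ACCP but is not a BFM.
\end{theorem}

\begin{proof}
	Let $\mm$ be the ideal $(x-1,y-1)$ of $\zz[x,y]$, and set $J = d^4 \mm$. The last three generators lie in $J$, generate it as an ideal, and add up to zero. Hence $J$ is a subgroup of $S$. Since $p,q,s \in d^2\mm$, a product of two or more factors from $\{p,q,s\}$ lies in $J$. Therefore
	\[
		S = \nn_0[x,y] + T, \qquad \text{where} \quad T = J + \nn_0[x,y]\,p + \nn_0[x,y]\,q + \nn_0[x,y]\,s.
	\]
	Every $h \in \zz[x,y]$ is uniquely of the form $\sum_i h_i(y) d^i$ with $h_i \in \zz[y]$. If $h \in P + T$ with $P \in \nn_0[x,y]$, then $h_0 = P(y,y) \in \nn_0[y]$. In particular, $T = \{h \in S : h_0 = 0\}$. On $T$ we define two additive maps by $\mu(h) = h_4(1)$ and $\nu(h) = h_3(y)/(y-1)$. Both vanish on $J$, and substituting $x = y+d$ gives the following values:
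	\begin{equation} \label{eq:table}
		\begin{array}{c|ccc}
			& x^iy^j p & x^iy^j q & x^iy^j s \\ \hline
			\mu & 1 & 1 & 0 \\
			\nu & -i y^{i+j-1} & i y^{i+j-1} & y^{i+j}
		\end{array}
	\end{equation}
	Thus $\mu(T) \subseteq \nn_0$, and
	\begin{equation} \label{eq:light}
		\text{if $h \in T \setminus J$ and $\mu(h) = 0$, then $\nu(h)$ is a nonzero element of $\nn_0[y]$.}
	\end{equation}

	We first show that $S$ is not a BFM. No element $y^j s$ is a unit, since its negative would lie in $T$ and violate~\eqref{eq:light}. For each $k \in \nn$ we have $x^k - y^k \equiv k y^{k-1} d \pmod{d^2}$ and $x^k + y^k \equiv 2 \pmod{\mm}$, whence
	\[
		x^k p + y^k q + k y^{k-1} s \equiv 2d^4 = p+q \pmod{J}.
	\]
	So $p+q$ is a sum of arbitrarily many nonunits.
	\smallskip

	Now suppose that the ACCP fails. Let $(b_k)_{k \ge 0}$ be a sequence in $S$ such that every $b_k - b_{k+1}$ is a nonunit of $S$, a property that passes to subsequences. Choose $P_k \in \nn_0[x,y]$ with $b_k \in P_k + T$. The coefficients of $P_k(y,y)$ are at most those of $P_0(y,y)$, which leaves finitely many possibilities for $P_k$. After passing to a subsequence on which $P_k$ is constant and subtracting this polynomial, we may assume that all the $b_k$ lie in $T$. Then so does $b_k - b_l$ for $k < l$. The sequence $\mu(b_k)$ in $\nn_0$ is nonincreasing, so we may also assume that it has a constant value $m$. By~\eqref{eq:light}, the polynomials
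	\[
		\theta_k := \nu(b_0) - \nu(b_k) \in \nn_0[y]
	\]
	are pairwise distinct, and each of their coefficients is nondecreasing in $k$.

	On the other hand, $b_k$ is the sum of an element of $J$ and of terms of the three kinds in~\eqref{eq:table}. At most $m$ of these terms are of the form $x^iy^jp$, and the others contribute only nonnegative coefficients to $\nu(b_k)$. Hence, coefficient by coefficient,
	\[
		\theta_k \le \nu(b_0) + \sum_{l=1}^{m} n_l \, y^{n_l - 1}
	\]
	for some $n_1, \dots, n_m \in \nn$ depending on $k$. It follows that the number of nonzero coefficients of $\theta_k$ is bounded independently of $k$, and so the nested supports of the $\theta_k$ stabilize. It also follows that, for each~$j$, the coefficient of $y^j$ in $\theta_k$ exceeds that in $\nu(b_0)$ by at most $m(j+1)$. Thus there are only finitely many different polynomials $\theta_k$, a contradiction.
\end{proof}

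This completes the proof of the Main Theorem. The construction above depends on the ideal $J$ of units, and we do not know whether units can be avoided.

\begin{question} \label{quest:positive}
	If $\alpha_1, \dots, \alpha_n$ are positive real numbers and $\nn_0[\alpha_1, \dots, \alpha_n]$ satisfies the ACCP, must it be a BFM?
\end{question}

By Theorems~\ref{thm:algebraic f.g.} and~\ref{thm:one relation}, the generators of a counterexample would have transcendence degree $t \ge 1$ and would generate a multiplicative group of rank at least $t+2$.

\end{document}
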